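# Large Jordan blocks in Selmer groups over $\mathbf Z_p$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve with good ordinary reduction at an odd prime $p$, and consider the Jordan blocks, at the eigenvalue $1$, of its dual Selmer group over a $\mathbf Z_p$-extension. Conjectures of Schneider and Greenberg predict that they have size one for the cyclotomic extension. A conjecture of Mazur and Bertolini–Darmon predicts that the finite blocks have size at most two for the anticyclotomic extension of an imaginary quadratic field. We prove that no bound holds for general $\mathbf Z_p$-extensions, even if $E$, $p$ and the Selmer corank over the base are fixed and the Selmer group is required to be cotorsion. The base fields are multiquadratic, and the proof uses the recently established even case of Goldfeld's conjecture.

## 0. Introduction and notation

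Throughout, $p$ is an odd prime and $E$ is an elliptic curve over a number field $F$, with good ordinary reduction at every prime above $p$. For an algebraic extension $L/F$ we write $\mathrm{Sel}(E/L)\subset H^1(L,E[p^\infty])$ for the usual Selmer group and $X(E/L)$ for its Pontryagin dual.

Let $L/F$ be a $\mathbf Z_p$-extension. A topological generator $\gamma$ of its Galois group identifies the Iwasawa algebra with $\Lambda=\mathbf Z_p[[T]]$, where $T=\gamma-1$. The localization $\Lambda_{(T)}$ is a discrete valuation ring, so
$$X(E/L)_{(T)}\cong\bigoplus_i\Lambda_{(T)}/(T^{s_i}),\qquad 1\le s_i\le\infty,$$
with the convention $T^\infty=0$. We call the $s_i$ the *block sizes* of $X(E/L)$. They are all finite exactly when $X(E/L)$ is $\Lambda$-torsion. In that case they are the sizes of the Jordan blocks of $\gamma$ on $X(E/L)\otimes\mathbf Q_p$ at the eigenvalue $1$.

The $p$-adic height pairing detects whether some block has size greater than one [PR, Sc], and the derived heights of Bertolini and Darmon [BD] detect the larger sizes. This leaves the question of whether large finite blocks ever occur. We show that they do, for every odd $p$.

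In Section 1 we construct a single square matrix of power series which gives the block sizes for all $\mathbf Z_p$-extensions inside a $\mathbf Z_p^m$-extension. Its size does not depend on $m$.

In Section 2 we use Brauer's theorem on $p$-adic forms to find directions in which this matrix vanishes to high order. The difficulty is that the resulting blocks could be infinite. We prove a criterion, based on sign symmetries, which confines the directions with infinite blocks to subspaces of large codimension.

In Section 3 we verify this criterion over suitable multiquadratic fields. Section 4 draws the conclusions and compares them with earlier work. The main statements are Theorem 4.1 and Corollary 4.4, and they can be read at once.

## 1. A presentation of the Selmer group

Let $\mathcal F/F$ be an extension with Galois group $\Gamma\cong\mathbf Z_p^m$, and fix a basis $\gamma_1,\dots,\gamma_m$ of $\Gamma$. Put $R=\mathbf Z_p[[\Gamma]]$, let $J$ be its augmentation ideal, and set
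$$n=\operatorname{corank}_{\mathbf Z_p}\mathrm{Sel}(E/F).$$
A vector $v\in\mathbf Z_p^m$ is *primitive* if it is nonzero modulo $p$. It then defines a surjection $\Gamma\to\mathbf Z_p$, $\gamma_i\mapsto v_i$, which cuts out a $\mathbf Z_p$-extension $L_v/F$. Let $\varphi_v:R\to\Lambda$ be the corresponding surjection, $\gamma_i\mapsto(1+T)^{v_i}$.

We use a simple case of the Selmer complexes of Nekovář [Ne1]; compare also [MR]. Let $\Sigma$ consist of the archimedean places of $F$, the primes above $p$ and the primes of bad reduction. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. Put $W=E[p^\infty]$. For $w\mid p$, reduction gives an exact sequence
$$0\to W_w^+\to W\to W_w^-\to0$$
with $W_w^-$ unramified of corank one.

For a finitely generated $R$-module $M$ put $W_M=\mathrm{Hom}_{\rm cont}(M,W)$, with $G_\Sigma$ acting on $M$ through $\Gamma$. Define $W^-_{w,M}$ in the same way.

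**Definition 1.1.** Using continuous cochains, set
$$C(M)=\mathrm{Cone}\Big(C^\bullet(G_\Sigma,W_M)\to\bigoplus_{w\mid p}C^\bullet(F_w,W^-_{w,M})\Big)[-1].$$
Let $D(M)$ be the chain complex Pontryagin dual to $C(M)$.

Call a discrete $\Lambda$-module *negligible* if it is killed by a power series with nonzero constant term. If $Y$ is a discrete $\Lambda$-module and $Y[T]$ is finite, then $Y$ is negligible by Nakayama's lemma.

**Lemma 1.2.**

(a) The group $H^1(C(\mathbf Z_p))$ has corank $n$.

(b) If $\Lambda$ is regarded as an $R$-module through $\varphi_v$, then $H_1(D(\Lambda))_{(T)}\cong X(E/L_v)_{(T)}$.

*Proof.* Let $M$ be $\mathbf Z_p$ or $\Lambda$, and let $L$ be $F$ or $L_v$ accordingly. Put
$$S(M)=\ker\Big(H^1(G_\Sigma,W_M)\to\bigoplus_{w\mid p}H^1(F_w,W^-_{w,M})\Big).$$
The map $H^1(C(M))\to S(M)$ is surjective, and its kernel is a quotient of $\bigoplus_{w\mid p}H^0(F_w,W^-_{w,M})$. This kernel is finite for $M=\mathbf Z_p$. It is negligible for $M=\Lambda$, because $H^0(F_w,W^-_{w,\Lambda})[T]=H^0(F_w,W_w^-)$.

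Shapiro's lemma identifies $\mathrm{Sel}(E/L)$ with a submodule of $S(M)$. Depending on conventions, the identification may replace $\gamma$ by $\gamma^{-1}$, which does not affect block sizes. It remains to show that the two sets of local conditions differ by finite groups in case (a) and by negligible modules in case (b).

Suppose that $w\in\Sigma$ does not divide $p$. Then $H^1(F_w,W)$ is finite, and it surjects onto $H^1(F_w,W_\Lambda)[T]$. So $H^1(F_w,W_\Lambda)$ is negligible.

Suppose that $w\mid p$, and let $k/F_w$ be a finite Galois extension. By [Gr, Proposition 2.2], the image of the Kummer map is the maximal divisible subgroup of
$$\ker\big(H^1(k,W)\to H^1(k,W_w^-)\big).$$
The quotient $Q(k)$ of this kernel by the Kummer image is therefore a quotient of $H^1(k,W_w^+)/\mathrm{div}$. The latter group embeds in $H^2(k,T_pW_w^+)$, which is dual to the finite group $H^0(k,W_w^-)$. This proves (a).

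A lift $g\in G_{F_w}$ of Frobenius acts on $W_w^-$ by a unit $\alpha\ne1$, hence on $Q(k)$ by $\alpha^{-1}$. Let $\gamma_w$ be the image of $g$ in $\mathrm{Gal}(L_v/F)$. It fixes every prime above $w$, since the group is abelian. So $\gamma_w-\alpha^{-1}$ kills the sum of the groups $Q(k)$ over the completions above $w$ of any finite layer. The direct limit of these sums is therefore negligible, which proves (b). ∎

**Lemma 1.3.** The group $H^i(C(\mathbf Z_p))$ has corank $n$ for $i=1,2$, and is finite for all other $i$.

*Proof.* For $i=0$ it is contained in $E(F)[p^\infty]$. We have $H^2(F_w,W_w^-)=0$ by local duality, and $G_\Sigma$ has $p$-cohomological dimension at most two. Hence the cohomology vanishes for $i\ge3$.

By Tate's formulas, the alternating sum of coranks is $-[F:\mathbf Q]$ for $H^*(G_\Sigma,W)$ and $-[F_w:\mathbf Q_p]$ for $H^*(F_w,W_w^-)$. It is therefore zero for $C(\mathbf Z_p)$, and the claim follows from Lemma 1.2(a). ∎

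**Theorem 1.4.** There is an $n\times n$ matrix $H$ with entries in $J$ such that, for every primitive $v$,
$$X(E/L_v)_{(T)}\cong\operatorname{coker}\big(\varphi_v(H):\Lambda_{(T)}^n\to\Lambda_{(T)}^n\big).$$

*Proof.* Each term $D_i(M)$ is an exact $R$-linear functor of the finitely generated module $M$. It follows that $D_i(M)=D_i(R)\otimes_RM$ and that $D_i(R)$ is flat.

The homology of $D(\mathbf F_p)$ is finite. Applying the topological Nakayama lemma along the regular sequence $p,\gamma_1-1,\dots,\gamma_m-1$, we see that the homology of $D(R)$ is finitely generated.

Thus $D(R)_J$ has a minimal resolution $P$ by finite free modules over the local ring $R_J$, whose residue field is $\mathbf Q_p$. The rank of $P_i$ is $\dim H_i(D(\mathbf Z_p))\otimes\mathbf Q_p$. By Lemma 1.3, $P$ has the form $R_J^n\to R_J^n$, in degrees $2$ and $1$. Multiplying the differential by an element of $R\setminus J$, we obtain a matrix $H$ with entries in $J$.

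Both $P$ and $D(R)_J$ are complexes of flat modules in nonnegative degrees, so they remain quasi-isomorphic after tensoring with $\Lambda_{(T)}$. Now apply Lemma 1.2(b). ∎

Embed $R$ in $\mathbf Q_p[[x_1,\dots,x_m]]$ by $\gamma_i\mapsto\exp(x_i)$, and embed $\Lambda$ in $\mathbf Q_p[[t]]$ by $1+T\mapsto\exp(t)$. Then $\varphi_v$ becomes the substitution $x=tv$. Write
$$H=H_1(x)+H_2(x)+\cdots,\qquad f=\det H,$$
where the entries of $H_j$ are homogeneous of degree $j$.

**Corollary 1.5.** For every primitive $v$:

(a) $X(E/L_v)$ has exactly $n$ blocks;

(b) they all have size at least $r$ if and only if $H_1(v)=\dots=H_{r-1}(v)=0$;

(c) the sum of their sizes is $\operatorname{ord}_tf(tv)$, so that $X(E/L_v)$ is torsion if and only if $f(tv)\neq0$.

*Proof.* Put $\varphi_v(H)$ in Smith normal form over $\Lambda_{(T)}$. ∎

**Remark 1.6.** Reading off block sizes from a sequence of obstructions, of which the $j$-th is homogeneous of degree $j$, is the method of derived heights; see [BD], [Ho, §§2, 4] and [Ne1, §11.5]. We use matrices rather than pairings because we cannot control how primes decompose in $L_v$.

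## 2. Degenerate and non-torsion directions

We keep the notation of Section 1. Brauer [Br] proved that a system of homogeneous polynomials of positive degree over $\mathbf Q_p$ has a nonzero solution once the number of variables exceeds a bound depending only on the number and degrees of the polynomials.

**Proposition 2.1.** There is an integer $B=B(n,r,p)$ with the following property. Every subspace $Y\subset\mathbf Q_p^m$ of dimension greater than $B$ contains a primitive $v$ for which all blocks of $X(E/L_v)$ have size at least $r$.

*Proof.* Restrict the $n^2(r-1)$ entries of $H_1,\dots,H_{r-1}$ to $Y$ and apply Brauer's theorem. Scale the solution so that it is primitive, and use Corollary 1.5(b). ∎

The blocks obtained in this way may be infinite. To exclude this we must keep $Y$ away from the directions in which $f$ vanishes identically. For any $g\in\mathbf Q_p[[x_1,\dots,x_m]]$ put
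$$Z(g)=\{v\in\mathbf Q_p^m: g(tv)=0\}.$$
This is the common zero set of the homogeneous components of $g$. The next lemma is a standard consequence of a theorem of Monsky, which was applied to Selmer groups in a similar way by Tan [Ta].

**Lemma 2.2.** If $g\in J$, then $Z(g)$ is a finite union of linear subspaces.

*Proof.* We may assume $g\ne0$. By [Mo1, Lemma 1.5 and Theorem 2.6], the finite order characters $\chi$ of $\Gamma$ with $\chi(g)=0$ form a finite union of *flats*
$$\{\chi:\chi(\sigma_1)=\zeta_1,\dots,\chi(\sigma_k)=\zeta_k\}.$$
Here the $\sigma_j$ are part of a basis of $\Gamma$ and the $\zeta_j$ are $p$-power roots of unity. Regard vectors $v$ as homomorphisms $\Gamma\to\mathbf Q_p$. To each of these flats having all $\zeta_j=1$, attach the subspace $\{v:v(\sigma_1)=\dots=v(\sigma_k)=0\}$.

Let $v$ be primitive. If $v$ lies in one of these subspaces, then $\varphi_v(g)$ vanishes at every finite order character. It is then zero, by Weierstrass preparation.

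Conversely, if $\varphi_v(g)=0$, then one of the flats contains infinitely many characters of $\mathrm{Gal}(L_v/F)$. For that flat the equations $\xi^{v(\sigma_j)}=\zeta_j$ have infinitely many common solutions $\xi\in\mu_{p^\infty}$. This forces $v(\sigma_j)=0$ and $\zeta_j=1$ for all $j$. So $Z(g)$ is the union of these subspaces and $\{0\}$. ∎

Now fix a sequence $d_1,d_2,\dots$ of positive integers. We define *$c$-large* intervals of positive integers by induction on $c$. A $0$-large interval is a single integer. For $c\ge1$, a $c$-large interval consists of an integer $i$ followed by $d_i$ consecutive $(c-1)$-large intervals. For each $c$, there is a finite $c$-large interval beginning at any given positive integer.

**Lemma 2.3.** Let $I$ be $c$-large, and let $(a_i)_{i\in I}$ be nonzero vectors spanning a space of dimension at most $c$. Then there are an index $i\in I$ and $d_i$ pairwise disjoint subsets $I'$ of $I\setminus\{i\}$ such that, for each of them, $a_i$ lies in the span of $(a_j)_{j\in I'}$.

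*Proof.* For $c=0$ the hypothesis cannot hold. Let $c\ge1$, and let $i$ be the first element of $I$. If the vectors indexed by one of the $d_i$ subintervals span a space of dimension at most $c-1$, apply the induction hypothesis to that subinterval. Otherwise each subinterval spans the whole space, which contains $a_i$. ∎

Let $e_1,\dots,e_m$ be the standard basis of $\mathbf Q_p^m$. The group $\{\pm1\}^m$ acts on this space by changing the signs of the coordinates.

**Proposition 2.4.** Suppose that $\{1,\dots,m\}$ is $c$-large. Let $g\in\mathbf Q_p[[x_1,\dots,x_m]]$ satisfy

(a) $\operatorname{ord}_t g(te_i)=d_i$ for $1\le i\le m$;

(b) $Z(g)$ is stable under $\{\pm1\}^m$.

Then every linear subspace contained in $Z(g)$ has codimension greater than $c$.

*Proof.* Suppose that $U\subset Z(g)$ is a subspace of codimension at most $c$. By (a), the images of the $e_i$ in $\mathbf Q_p^m/U$ are nonzero. Lemma 2.3 gives an index $i$ and, with $d=d_i$, vectors $u_1,\dots,u_d$ such that
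$$e_i+u_j\in U\qquad(1\le j\le d).$$
Their supports are pairwise disjoint and do not contain $i$.

Let $g_d$ be the homogeneous component of $g$ of degree $d$, and consider
$$G(y,z_1,\dots,z_d)=g_d(ye_i+z_1u_1+\dots+z_du_d).$$
By (a), this is a polynomial of degree exactly $d$ in $y$.

Take $z_1,\dots,z_d\in\mathbf Q_p$ and signs $\epsilon_1,\dots,\epsilon_d$, and put $y=\sum\epsilon_jz_j$. For each $j$, multiply the coordinates in the support of $u_j$ by $\epsilon_j$. This carries $ye_i+\sum z_ju_j$ to $\sum\epsilon_jz_j(e_i+u_j)$, which lies in $U$. By (b), we obtain the polynomial identity
$$G\Big(\sum_j\epsilon_jz_j,\;z_1,\dots,z_d\Big)=0.$$
As a polynomial in $y$ over $\mathbf Q_p(z_1,\dots,z_d)$, $G$ thus has $2^d>d$ distinct roots. This is a contradiction. ∎

In the proposition, $m$ is chosen after the sequence $(d_i)$. To apply it we need fields for which the order of $f$ along each coordinate axis stays the same when new variables are added.

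## 3. Selmer groups over multiquadratic fields

In this section $E$ is defined over $\mathbf Q$, has conductor $N$, and has good ordinary reduction at $p$. We write $E^D$ for its quadratic twists and $w(E)$ for its root number. We assume:

**(H)** $E$ has no complex multiplication, $N$ is not a square, $w(E)=+1$, and $\mathrm{Sel}(E/\mathbf Q)$ is infinite.

For an imaginary quadratic field $K$, let $K^{\rm ac}$ be its anticyclotomic $\mathbf Z_p$-extension. We use the following results.

**(A)** *The squarefree integers $D$ with $w(E^D)=+1$ and $L(E^D,1)=0$ have density zero.* This is the even case of Goldfeld's conjecture. It follows from Smith's theorem on $2^\infty$-Selmer coranks [Sm, Theorem 1.1], the $2$-parity theorem [Mo2], and the rank zero $2$-converse theorem of [OA] and of Burungale and Tian [BT].

**(B)** *If $L(E^D,1)\ne0$, then $\mathrm{Sel}(E^D/\mathbf Q)$ is finite.* This is due to Kolyvagin; see also [Ka, Corollary 14.3].

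**(C)** *If $K$ has discriminant prime to $Np$ and $E/K$ has root number $+1$, then $L(E/K,\chi,1)\neq0$ for some finite order character $\chi$ of $\mathrm{Gal}(K^{\rm ac}/K)$.* This is a case of the theorem of Cornut and Vatsal [CV, Theorem 1.4].

**(D)** *Let $\chi$ be a ring class character of $K$ with $L(E/K,\chi,1)\ne0$. Suppose that some element of $G_{\mathbf Q}$ acts nontrivially on $K$ and has eigenvalues $\lambda_1,\lambda_2\in\mathbf Q_p$ on $V_pE$ with $\lambda_1^2=1\ne\lambda_2^2$. Then $H^1_f(K,V_pE\otimes\chi)=0$.* This is the case of a non-CM elliptic curve over $\mathbf Q$ in Nekovář's theorem [Ne2, Theorem A].

Simultaneous non-vanishing statements like the next lemma are also deduced from (A) by Diaconu [Di].

**Lemma 3.1.** There are pairwise coprime negative squarefree integers $D_1,D_2,\dots$, congruent to $1$ modulo $4$ and prime to $Np$, such that $L(E^D,1)\ne0$ whenever $D$ is a nonempty product of distinct $D_i$.

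*Proof.* Let $\eta_D$ be the quadratic character attached to $\mathbf Q(\sqrt D)$. For a fundamental discriminant $D$ prime to $N$ we have
$$w(E^D)=\eta_D(-N)\,w(E).\tag{1}$$
We choose the $D_i$ inductively, with the additional property $\eta_{D_i}(-N)=1$.

Suppose that $D_1,\dots,D_{i-1}$ have been chosen, and let $\ell$ be a prime with odd exponent in $N$. Consider the negative squarefree integers $D\equiv1\pmod{4pD_1\cdots D_{i-1}}$ for which $\ell$ is inert in $\mathbf Q(\sqrt D)$ and the other primes dividing $N$ split. These integers have positive density and satisfy $\eta_D(-N)=1$.

Let $D'$ be one of the finitely many products of distinct $D_1,\dots,D_{i-1}$, possibly empty. By (1), $w(E^{DD'})=+1$. By (A), the $D$ with $L(E^{DD'},1)=0$ have density zero. Choose $D_i$ outside these finitely many exceptional sets. ∎

Fix such a sequence and put $K_i=\mathbf Q(\sqrt{D_i})$.

**Lemma 3.2.** The module $X(E/K_i^{\rm ac})$ is torsion.

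*Proof.* The root number of $E/K_i$ is $w(E)w(E^{D_i})=+1$. So (C) provides a character $\chi$ with nonzero central value.

Choose a basis of $T_pE$ in which a complex conjugation $\tau$ acts as $\operatorname{diag}(1,-1)$. By Serre's open image theorem, some $h\in G_{K_i}$ acts as $\operatorname{diag}(1,u)$ with $u\in1+p\mathbf Z_p$ and $u\neq1$. The element $\tau h$ satisfies the hypothesis of (D).

Hence the $\chi$-part of the Selmer group over the layer cut out by $\chi$ is finite. By Mazur's control theorem [Gr, Theorem 1.2], the specialization of $X(E/K_i^{\rm ac})$ at $\chi$ is finite. This is impossible for a module of positive rank. ∎

Let $d_i$ be the sum of the block sizes of $X(E/K_i^{\rm ac})$. It is finite by Lemma 3.2. It is positive by Corollary 1.5(a), because $\mathrm{Sel}(E/K_i)$ is infinite.

For $m\ge1$ put
$$F=K_1\cdots K_m,\qquad\mathcal F=K_1^{\rm ac}\cdots K_m^{\rm ac},\qquad\Delta=\mathrm{Gal}(F/\mathbf Q)=\{\pm1\}^m.$$
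Restriction embeds $\Gamma=\mathrm{Gal}(\mathcal F/F)$ in $\prod_i\mathrm{Gal}(K_i^{\rm ac}/K_i)$. The image surjects onto each factor and is stable under $\Delta$. Since $\Delta$ has order prime to $p$ and acts on the factors by distinct characters, the image is the whole product.

We take $\gamma_i$ to be a generator of the $i$-th factor, and apply Section 1 to $\mathcal F/F$.

**Lemma 3.3.** For every $m$:

(a) $n=\operatorname{corank}\mathrm{Sel}(E/\mathbf Q)$;

(b) $\operatorname{ord}_tf(te_i)=d_i$ for $1\le i\le m$;

(c) $Z(f)$ is stable under $\{\pm1\}^m$.

*Proof.* As $p$ is odd, $\mathrm{Sel}(E/F)$ is the direct sum of the groups $\mathrm{Sel}(E^D/\mathbf Q)$, where $D$ runs over the products of distinct $D_1,\dots,D_m$. The summands with $D\ne1$ are finite by Lemma 3.1 and (B). This proves (a).

We have $L_{e_i}=FK_i^{\rm ac}$. Decomposing under $\mathrm{Gal}(F/K_i)$ gives
$$X(E/L_{e_i})\cong\bigoplus_DX(E^D/K_i^{\rm ac}),$$
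where $D$ now runs over the products not involving $D_i$. For $D\ne1$ the group
$$\mathrm{Sel}(E^D/K_i)\cong\mathrm{Sel}(E^D/\mathbf Q)\oplus\mathrm{Sel}(E^{DD_i}/\mathbf Q)$$
is finite. By Corollary 1.5(a), applied to $E^D$ over $K_i$, the corresponding summand has no blocks. So $X(E/L_{e_i})$ has the same block sizes as $X(E/K_i^{\rm ac})$, and (b) follows from Corollary 1.5(c).

A lift of $\epsilon\in\Delta$ to $\mathrm{Gal}(\mathcal F/\mathbf Q)$ carries $L_v$ onto $L_{\epsilon v}$. Since $E$ is defined over $\mathbf Q$, it induces an isomorphism of Selmer groups compatible with the isomorphism $\mathrm{Gal}(L_v/F)\cong\mathrm{Gal}(L_{\epsilon v}/F)$. One dual Selmer group is therefore torsion exactly when the other is. By Corollary 1.5(c), this proves (c). ∎

**Theorem 3.4.** For every $c\geq0$ there are an integer $m$ and a subspace $Y\subset\mathbf Q_p^m$ of dimension $c+1$ such that $X(E/L_v)$ is torsion for every primitive $v\in Y$.

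*Proof.* Choose $m$ so that $\{1,\dots,m\}$ is $c$-large for the sequence $(d_i)$. Since $n\ge1$, we have $f\in J$. By Lemma 2.2, $Z(f)$ is a finite union of subspaces $U$. By Lemma 3.3 and Proposition 2.4, each $U$ has codimension greater than $c$.

Suppose that $Y'$ is a subspace of dimension at most $c$ meeting every $U$ trivially. The finitely many subspaces $U+Y'$ are proper, so some vector lies outside all of them. Adjoining it to $Y'$ gives a larger subspace which still meets every $U$ trivially. After $c+1$ steps we obtain $Y$ with $Y\cap Z(f)=\{0\}$, and Corollary 1.5(c) applies. ∎

## 4. Failure of semisimplicity

A $\mathbf Z_p$-extension of a CM field is called anticyclotomic if it is Galois over the maximal real subfield and complex conjugation acts on its Galois group by inversion.

**Theorem 4.1.** Let $E/\mathbf Q$ be an elliptic curve without complex multiplication, with root number $+1$ and conductor not a square. Let $p$ be an odd prime of good ordinary reduction, and suppose that $n=\operatorname{corank}\mathrm{Sel}(E/\mathbf Q)$ is positive. For every $r\ge1$ there are an imaginary multiquadratic field $F$ and an anticyclotomic $\mathbf Z_p$-extension $L/F$ such that

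(a) $\mathrm{Sel}(E/F)$ has corank $n$, and $\operatorname{ord}_{s=1}L(E/F,s)=\operatorname{ord}_{s=1}L(E/\mathbf Q,s)$;

(b) $X(E/L)$ is $\Lambda$-torsion;

(c) $X(E/L)$ has exactly $n$ blocks, each of finite size at least $r$.

*Proof.* Let $B=B(n,r,p)$ be as in Proposition 2.1. Apply Theorem 3.4 with $c=B$ to obtain $m$, the field $F=K_1\cdots K_m$, and a subspace $Y$ of dimension $B+1$. Part (a) follows from Lemmas 3.1 and 3.3(a).

In particular the corank over $F$ is the integer $n$ used to define $B$. So Proposition 2.1 gives a primitive $v\in Y$ for which all $n$ blocks of $X(E/L_v)$ have size at least $r$. This module is torsion by the choice of $Y$. Complex conjugation acts on $\Gamma$ by inversion, so $L=L_v$ is anticyclotomic. ∎

**Corollary 4.2.** In the situation of the theorem, the characteristic power series of $X(E/L)$ is divisible by $T^{nr}$. The group $E(L)$ has finite rank, and the Tate–Shafarevich group of $E$ over $L$ contains $(\mathbf Q_p/\mathbf Z_p)^{n(r-1)}$.

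*Proof.* The first statement follows from (c). By (b) and the control theorem, the rank of $E$ is bounded in the layers of $L$. So some $\gamma^{p^k}$ acts trivially on $E(L)$ modulo torsion, and hence on $E(L)\otimes\mathbf Q_p/\mathbf Z_p$.

The element $(\gamma^{p^k}-1)/T$ is a unit in $\Lambda_{(T)}$. Therefore the localization at $(T)$ of the dual of the $p$-primary Tate–Shafarevich group contains $T\cdot X(E/L)_{(T)}$. This space has dimension $\sum(s_i-1)\ge n(r-1)$ over $\mathbf Q_p$. ∎

For example, the curve $y^2+y=x^3+x^2-2x$ has conductor $389$, root number $+1$ and rank two. It is ordinary at $p=5$, and $n=2$ by [SW]. Theorem 4.1 gives $\mathbf Z_5$-extensions over which its dual Selmer group is torsion and has exactly two blocks, both as large as we please.

To obtain examples for every $p$ we twist, in the manner of Gouvêa and Mazur [GM].

**Lemma 4.3.** Let $E/\mathbf Q$ have good ordinary reduction at $p$ and multiplicative reduction at some prime. Then some quadratic twist of $E$ has good ordinary reduction at $p$ and satisfies (H).

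*Proof.* Write $E$ as $y^2=h(x)$ with $h$ a monic cubic. For each prime $q\mid2Np$, the value $h(x)$ is a nonzero square on a nonempty open subset of $\mathbf Q_q$, for instance near any square of sufficiently large absolute value. By weak approximation there are infinitely many $x\in\mathbf Q$ which lie in all these sets and for which $h(x)$ has the sign of $w(E)$.

For such an $x$, let $D$ be the squarefree part of $h(x)$. It is a square in $\mathbf Q_q$ for all $q\mid 2Np$. So $E^D$ has the same reduction as $E$ at these primes, and $w(E^D)=+1$ by (1). Having a prime of multiplicative reduction, $E^D$ has no complex multiplication and its conductor is not a square.

The point $(x,\sqrt{h(x)})$ gives a rational point of $E^D$. It has infinite order for all but finitely many $x$, since $E$ has only finitely many torsion points of degree at most two. For such an $x$, the group $\mathrm{Sel}(E^D/\mathbf Q)$ is infinite. ∎

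**Corollary 4.4.**

(a) For every odd prime $p$ there is an elliptic curve satisfying the hypotheses of Theorem 4.1.

(b) Let $E/\mathbf Q$ be any elliptic curve with a prime of multiplicative reduction, and let $p$ be any odd prime of good ordinary reduction. Then the finite block sizes of $X(E/L)$ are unbounded as $L$ ranges over the $\mathbf Z_p$-extensions of multiquadratic fields.

*Proof.* By the Chinese remainder theorem there is a Weierstrass equation with good ordinary reduction at $p$ and nodal reduction at another prime. Part (a) follows from Lemma 4.3.

For (b), let $E^D$ be the twist given by Lemma 4.3, and let $L/F$ be given by Theorem 4.1 for $E^D$. Then $L(\sqrt D)/F(\sqrt D)$ is a $\mathbf Z_p$-extension, and $X(E^D/L)$ is a direct summand of $X(E/L(\sqrt D))$. ∎

The base field in Theorem 4.1 has to vary with $r$.

**Proposition 4.5.** For fixed $E$, $F$ and $p$, the block sizes are bounded as $L$ ranges over the $\mathbf Z_p$-extensions of $F$ for which $X(E/L)$ is torsion.

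*Proof.* Apply Section 1 to the compositum of all $\mathbf Z_p$-extensions of $F$. The homogeneous components of $f$ generate an ideal of $\mathbf Q_p[x_1,\dots,x_m]$, and by Hilbert's basis theorem those of degree at most some $j_0$ suffice. So $f(tv)\ne0$ implies $\operatorname{ord}_tf(tv)\le j_0$. Now use Corollary 1.5(c). ∎

Some failure of semisimplicity outside the cyclotomic case has long been known. Kisilevsky [Ki] gave examples for ideal class groups. For elliptic curves, complex conjugation can force the anticyclotomic height pairing of an imaginary quadratic field to degenerate. In that setting Mazur and Bertolini–Darmon conjecture that the second derived height is as nondegenerate as possible; see [BD] and [Ho, §4]. We know of no earlier example of an elliptic curve and a $\mathbf Z_p$-extension of a number field with a finite block of size greater than two.

Theorem 4.1 is compatible with that conjecture, and with the semisimplicity conjecture for the cyclotomic extension [Gr, Conjecture 1.12]. It shows that neither has an analogue for all $\mathbf Z_p$-extensions, even with a bound allowed to depend on $E$, $p$ and the Selmer corank over the base. Our argument gives only lower bounds for the block sizes, and does not determine which sequences $(s_i)$ occur.
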